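# Duistermaat-Heckman measures of arbitrary shape with finitely many fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We consider Hamiltonian torus actions with finitely many fixed points and a moment map component that is proper and bounded below. We show that, up to an exponential factor, their Duistermaat-Heckman densities approximate every continuous compactly supported probability density uniformly. In particular log-concavity fails for such actions, even for circle actions. The construction rests on a surgery that removes a single fixed point.*

## 0. Introduction

Suppose that a torus $T$, with Lie algebra $\mathfrak t$, acts on a connected symplectic manifold $(M^{2n},\omega)$ with proper moment map $\Phi$, and put $\beta=\omega^n/n!$. The push-forward $\Phi_*|\beta|$ is the Duistermaat-Heckman (DH) measure [DH]. For an effective action it has a piecewise polynomial density $f$. When $M$ is compact and the fixed points are isolated, $f$ is an explicit alternating sum over them [GLS]. Prato and Wu [PW] extended this to non-compact $M$ under two hypotheses: the fixed set is finite, and some component $\Phi_{\xi_0}$ is proper and bounded below. They proved that
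$$Z(\zeta)=\int_M e^{i\langle\Phi,\zeta\rangle}\beta=i^n\sum_{p\in M^T}\frac{e^{i\langle\Phi(p),\zeta\rangle}}{\prod_j\alpha^p_j(\zeta)}\tag{0.1}$$
for regular $\zeta$ with imaginary part in an open cone around $\xi_0$, the $\alpha_j^p$ being the isotropy weights. Such formulas compute the measure, but they do not say which measures occur.

The main known restriction is log-concavity. It was proved by Okounkov [O] for projective varieties and by Graham [G] for compact Kähler manifolds. Ginzburg and Knutson conjectured it for all compact Hamiltonian spaces. Karshon [K], and later Lin [L], found counterexamples, in which there are four-dimensional fixed components with $b^+>1$. For isolated fixed points the evidence has been on the side of log-concavity. It holds for compact semifree circle actions with isolated fixed points [C1], and also in complexity one [CK] and in complexity two when the reduced spaces have $b^+=1$ [L]. In the same spirit, Karshon asked whether a compact Hamiltonian circle space with isolated fixed points satisfies hard Lefschetz [JHKLM, Problem 4.2]; see [C2] for recent work. As far as we know, no space satisfying the hypotheses of [PW] was known to have a DH measure that is not log-concave.

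We show that these hypotheses put no restriction at all on the shape of the measure. We first construct a ten-dimensional $T^2$-space with three fixed points whose density, on a quadrant, is a sum of two positive cubes (Theorem 2.1). We deduce that, for every torus, any continuous compactly supported probability density is a uniform limit of normalized densities $e^{-b\langle\mu,\xi_0\rangle}f(\mu)$ of spaces satisfying the hypotheses of [PW] (Theorem 3.2). In statistical mechanics $\Phi_{\xi_0}$ is the energy, $\log f$ the entropy and $b$ the inverse temperature. Log-concavity forces the Gibbs distribution to have a single peak. Our theorem says that it can look like anything.

All our examples are non-compact. We do not settle log-concavity, or Karshon's question, for compact manifolds with isolated fixed points. The examples do show that log-concavity cannot be proved there by starting at the minimum and crossing one critical level at a time: the existence of a maximum has to be used.

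Section 1 collects some standard constructions. In Section 2 we remove a fixed point from a toric manifold. At that point a divisor in the reduced spaces would be contracted. We keep the divisor and let its symplectic class pass through zero. This is done by translating the normal fibres, a device related to Polterovich's shortening of Hamiltonian loops (see [KP]). Section 3 contains the approximation theorem, and Section 4 some of its consequences. The appendix derives the one fact about holomorphic foliations that we need, from theorems of Jouanolou and Brunella and a duality argument of Sullivan.

## 1. Preliminaries

Circles are $\mathbb R/\mathbb Z$, and a function $H$ generates the vector field $X$ with $\iota_X\omega=-dH$. Thus on $\mathbb C$, with coordinate $v=v_1+iv_2$ and form $\omega_{\mathbb C}=dv_1\wedge dv_2$, the function $\rho=\pi|v|^2$ generates the rotation $v\mapsto e^{2\pi i\tau}v$. We denote its vector field by $\partial_\vartheta$. Hamiltonian spaces are connected, and actions need not be effective unless we say so. Affine functions, maps and subspaces are *rational* if they are defined over $\mathbb Q$ in bases of the weight lattices. The letter $C$ denotes various constants.

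### 1.1 Admissible spaces

Fix a torus $T$ and a non-zero vector $\xi_0$ in its integral lattice.

**Definition 1.1.** A Hamiltonian $T$-space is *admissible* if its fixed set is finite and $\Phi_{\xi_0}$ is proper and bounded below. Its *Gibbs measure* at inverse temperature $b>0$ is the probability measure on $\mathfrak t^*$ proportional to $e^{-b\langle\mu,\xi_0\rangle}\Phi_*|\beta|$.

The first lemma is a form of minimal coupling [GLS].

**Lemma 1.2.** *Let $\hat M$ be a Hamiltonian $\hat T$-space with finite fixed set and proper moment map $\hat\Phi$. Let $W$ be a product of rational affine functions, each positive on $\hat\Phi(\hat M)$. Then there are a torus $T'$ and a Hamiltonian $\hat T\times T'$-space $\tilde M$, with finite fixed set and moment map $(\tilde\Phi,\Psi)$, such that $\tilde\Phi$ is proper with the same image as $\hat\Phi$, and*
$$|\Psi|\le C(1+|\tilde\Phi|),\qquad \tilde\Phi_*|\beta|=\mathrm{const}\cdot W\,\hat\Phi_*|\beta| .$$

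*Proof.* By iteration it suffices to treat one factor $W=\ell$. After scaling $\ell$, the function $\ell\circ\hat\Phi$ generates a circle action. Let $\tilde M$ be the reduction of $\hat M\times\mathbb C^2$ at the zero level of $H=\pi|w|^2-\ell\circ\hat\Phi$. On this level $w\ne0$, so the circle acts freely, and $\tilde M$ is a bundle over $\mathbb{CP}^1$ with fibre $\hat M$. Let $T'=T^2$ act on $\mathbb C^2$ in the usual way. A fixed point of $\hat T\times T'$ lies over a pole and is $\hat T$-fixed in its fibre, so there are finitely many.

The map $\hat\Phi$ descends to a proper map $\tilde\Phi$, and the components of $\Psi$ lie between $0$ and $\ell\circ\tilde\Phi$. For a compactly supported function $F$,
$$\int_{\tilde M}F(\tilde\Phi)\beta=\frac{d}{d\varepsilon}\Big|_{0}\int_{H\le\varepsilon}F(\hat\Phi)\beta=\frac{d}{d\varepsilon}\Big|_{0}\int_{\hat M}F(\hat\Phi)\frac{(\ell(\hat\Phi)+\varepsilon)^2}{2}\beta=\int_{\hat M}(F\ell)(\hat\Phi)\beta.\qquad\square$$

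**Lemma 1.3.** *Let $\tilde M$ be a Hamiltonian $\tilde T$-space. Suppose that the moment map component of $\xi\in\tilde{\mathfrak t}$ is proper, and that no isotropy weight at a $\tilde T$-fixed point vanishes on $\xi$. Then every zero of the vector field of $\xi$ is $\tilde T$-fixed.*

*Proof.* As observed in [PW], a component of the zero set is a compact Hamiltonian $\tilde T$-space, so it contains a fixed point. Its tangent space there is zero by hypothesis. $\square$

### 1.2 Coupling forms over an ellipsoid

For positive integers $a_1,a_2,a_3$ let $S=\{z\in\mathbb C^3:\sum a_i\pi|z_i|^2=1\}$. Let $Y$ generate the circle action with weights $a_i$, and let $\theta$ be the restriction to $S$ of $\frac i4\sum(z_jd\bar z_j-\bar z_jdz_j)$. Then $\theta(Y)=1$. The quotient $T_zS/\mathbb RY=\mathbb C^3/\mathbb CY$ has a complex structure $J$. For a 2-form $H$ on $S$ with $Y$ in its kernel, write
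$$H[\zeta]=H(\zeta,J\zeta),\qquad\zeta\in TS/\mathbb RY.$$
We call $H$ *tame* if $H[\zeta]>0$ for all $\zeta\neq0$. For example $d\theta$ is tame. When all $a_i=1$ we write $S^5,Y_0,\theta_0$, and $|\zeta|^2=d\theta_0[\zeta]$.

A *potential of weight $k$* is a 1-form $A$ on $S$, depending smoothly on $v\in\mathbb C$, with two properties: $A(Y)-k\rho$ is constant, and $A$, as a form on $S\times\mathbb C$, is invariant under $X=k\partial_\vartheta-Y$. Its *curvature* is
$$H(A)=d_SA-\partial_1A\wedge\partial_2A,\qquad\partial_j=\partial/\partial v_j.$$
The second term vanishes wherever $A$ depends on $v$ only through $\rho$.

**Lemma 1.4.** *The vector $Y$ lies in the kernel of $H(A)$. If $H(A)$ is tame for every $v$, the kernel of $\omega_{\mathbb C}+dA$ on $S\times\mathbb C$ is spanned by $X$.*

*Proof.* By Cartan's formula, $\iota_X(\omega_{\mathbb C}+dA)=-k\,d\rho+d(A(Y))=0$. Moreover
$$\omega_{\mathbb C}+dA=(dv_1-\partial_2A)\wedge(dv_2+\partial_1A)+H(A).$$
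Hence projection to $TS$ maps the kernel of the left side isomorphically onto that of $H(A)$. A tame form is non-degenerate on $TS/\mathbb RY$. $\square$

## 2. Removing a fixed point

**Theorem 2.1.** *There are positive integers $k,m,c$ and a ten-dimensional Hamiltonian $T^2$-space $N$, with exactly three fixed points and moment map $(t,u)$, for which the following hold, with $x=k(c+u)+mt$.*

*(i) The function $x$ is proper, and $1+|t|+|u|\le Cx$ on $N$.*

*(ii) The DH measure has a density $f$, which is at most $Cx^3$ on the moment image and zero off it. For some constants $\kappa_1,\kappa_2>0$,*
$$f=\kappa_1x^3+\kappa_2t^3\qquad\text{when }t>0,\ u>0.\tag{2.1}$$

On a line where $x$ is constant, (2.1) gives
$$\frac{d^2}{dt^2}\log f=\frac{3\kappa_2t\,(2\kappa_1x^3-\kappa_2t^3)}{f^2},\tag{2.2}$$
so $f$ is not log-concave.

*Proof.* Write $y_+=\max(y,0)$ and $\lambda(y)=1+\frac12\big(y+\sqrt{y^2+4}\big)$, so that
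$$\max(1,y)\le\lambda(y)\le2+y_+.$$
We use the integer $R$ and the potentials $A_y$ of Lemma 2.2 below.

*Step 1: a toric space.* Take consecutive integers $a_1<a_2<a_3$ and put
$$a=a_1a_2a_3,\quad k=4a,\quad m=4a_1a_2-1,\quad c=21Ra,\quad k_i=k-ma_i.$$
Then $k_i\ge k_3=a_3$. Since $k/(ma_1)\to1$ as $a_1\to\infty$, we can fix $a_1$ with
$$\frac{k}{ma_1}\le1+\frac1{6R}.\tag{2.3}$$
On $\mathbb C^6$, with coordinates $z_0,\dots,z_3,v,w$, put $r_i=\pi|z_i|^2$, $\rho=\pi|v|^2$ and $u=\pi|w|^2$. Let $N_0$ be the circle reduction at the level
$$r_0+r_1+r_2+r_3=c+m\rho+u.$$
This is the total space of $\mathcal O(-m)\oplus\mathcal O(-1)$ over $\mathbb{CP}^3$. Put
$$s=a_1r_1+a_2r_2+a_3r_3,\qquad t=k\rho-s.$$
The action generated by $(t,u)$ has four fixed points $p_0,\dots,p_3$, where only $z_i$ is non-zero at $p_i$. Indeed the numbers $0,a_1,a_2,a_3$ are distinct, and the weights of $t$ on the four $v$-axes are $k,k_1,k_2,k_3$. Only $p_0$ lies in $\{s=0\}$.

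Making $z_0$ real and positive identifies $\{z_0\ne0\}$ symplectically with
$$U=\{r_1+r_2+r_3<c+m\rho+u\}\subset\mathbb C^5.$$
Let $K$ denote the closed region $s\le10Ra+3Rt_+$. In $N_0$ it is contained in $U$. For if $z_0=0$, then $s\ge a_1(c+m\rho)$. This gives $s>20Ra$, and also $t\le s/(6R)$ by (2.3).

*Step 2: the new piece.* Let $S$ be the ellipsoid with weights $a_i$. Let $Q=S\times\mathbb R\times\mathbb C$, with coordinates $(z,t,v)$, and define $s=k\rho-t$ on $Q$. The map $(z,t,v)\mapsto(\sqrt s\,z,v)$ identifies $\{s>0\}$ with $(\mathbb C^3\setminus0)\times\mathbb C$. The standard form pulls back to $\omega_{\mathbb C}+d(s\theta)$, which is smooth on all of $Q$ but degenerates at $s=0$. We now correct it.

The holomorphic map $(z_i)\mapsto(z_i^{a/a_i})$, followed by radial projection, gives a map $\psi\colon S\to S^5$. It sends $Y$ to $aY_0$ and induces a complex linear map $TS/\mathbb RY\to TS^5/\mathbb RY_0$. Put
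$$y=1+\frac ta,\qquad\sigma=\frac{4\rho-y}{\lambda(y)}=\frac{s-a}{a\lambda(y)}.$$
Let $\varepsilon$ be a smooth function of $\sigma$ with values in $[0,1]$, equal to $0$ for $\sigma\le2R$ and to $1$ for $\sigma\ge3R$. Define
$$A=(1-\varepsilon)(\psi^*A_y+a\theta)+\varepsilon s\theta.$$
For each $t$ this is a potential of weight $k$, with $A(Y)=s$. Where $\sigma<2R$ we have
$$H(A)=\psi^*H(A_y)+a\,d\theta.$$
Where $\sigma>R$ we have $s>a$ and $A_y=(4\rho-y)\theta_0$, so
$$H(A)=(1-\varepsilon)(4\rho-y)\,\psi^*d\theta_0+\big((1-\varepsilon)a+\varepsilon s\big)d\theta.$$
In each case the first term is non-negative on complex lines and the second is tame. Thus $H(A)$ is tame.

Let $\omega_Q=\omega_{\mathbb C}+dA$, where $d$ now includes the variable $t$. Cartan's formula gives
$$\iota_X\omega_Q=-k\,d\rho+ds=-dt.$$
A vector in the kernel of $\omega_Q$ is therefore tangent to a level of $t$. By Lemma 1.4 it is a multiple of $X$, and since $dt\ne0$ it is zero. So $\omega_Q$ is symplectic, and $t$ generates the circle action of $X$, which has no fixed points. If $\sigma\le3R$, then
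$$s\le a+3Ra\lambda(y)\le10Ra+3Rt_+.$$
Hence $A=s\theta$ outside the region $K$.

*Step 3: gluing.* Regard $U\setminus\{s=0\}$ as a subset of $Q\times\mathbb C$, where the last coordinate is $w$. Let $\hat U$ be its union with $\{s\le0\}$. This set is open, because it contains $\{s<1\}$. Form $N$ by gluing $\hat U$ to $N_0\setminus\{s=0\}$ along $U\setminus\{s=0\}$. It is connected. It is Hausdorff because $s$ separates $\{s\le0\}$ from $\{z_0=0\}$.

The open sets $\hat U$ and $N_0\setminus K$ cover $N$. The form $\omega_Q+\omega_{\mathbb C}$ on the first agrees on the overlap with the toric form on the second. Together they give a symplectic form $\omega$, and $(t,u)$ generates a $T^2$-action whose fixed points are $p_1,p_2,p_3$.

On $N_0$ we have
$$x=kr_0+\sum_{i=1}^3k_ir_i\ \ge\ r_0+\dots+r_3=c+m\rho+u.$$
On $\{s\le0\}$ we have $t=k\rho+|s|$ and $x\ge c+u+t$. So on $N$ each of $1,\rho,u,|s|,|t|$ is at most $Cx$. This proves (i).

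*Step 4: the measure.* Extend $\gamma=A-s\theta$ by zero to $N$, and put $\omega_\tau=\omega-(1-\tau)d\gamma$. The form $\gamma$ is invariant and vanishes on the generators of the action. So all the closed forms $\omega_\tau$ have the moment map $(t,u)$.

Let $F$ be a smooth compactly supported function of $(t,u)$. There is a vector field $V$ tangent to the orbits with $\iota_V\omega_\tau=-dF$. Contracting $\gamma\wedge\omega_\tau^5=0$ with $V$ gives $dF\wedge\gamma\wedge\omega_\tau^4=0$. By Stokes' theorem $\int F\omega_\tau^5$ is independent of $\tau$. We may therefore compute with $\omega_0$, which is the toric form on $\{s>0\}$.

The contribution of $\{s>0\}$ is the image of Lebesgue measure in the variables $r_1,r_2,r_3,\rho,u$. For $u>0$ its density is
$$\frac1k\,\mathrm{vol}\Big\{r\in\mathbb R^3_{\ge0}:\ \sum a_ir_i\ge-t,\ \sum k_ir_i\le x\Big\}.$$
This is at most $x^3/(6kk_1k_2k_3)$ on the moment image, with equality when $t\ge0$.

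On $S\times\mathbb R$ we have $d(s\theta)^3/3!=\frac12s^2ds\wedge\theta\wedge(d\theta)^2$, which does not change sign at $s=0$. Its push-forward by $s$ is $s^2ds/(2a)$, because the solid ellipsoid $\{s\le s_0\}\subset\mathbb C^3$ has volume $s_0^3/(6a)$. So for $u>0$ the region $\{s\le0\}$ contributes
$$\frac1k\int_{-t_+}^0\frac{s^2}{2a}\,ds=\frac{t_+^3}{6ka}.$$
This proves (ii). $\square$

**Lemma 2.2.** *There are a positive integer $R$ and potentials $A_y$ of weight $4$ on $S^5$, depending smoothly on $y\in\mathbb R$, such that $A_y(Y_0)=4\rho-y$, the curvature $H(A_y)$ is tame, and*
$$A_y=(4\rho-y)\theta_0\qquad\text{wherever }4\rho-y\ge R\lambda(y).$$

*Proof.* Lemma A.2 provides a real 1-form $\eta$ on $\mathbb{CP}^2$, and a holomorphic 1-form $\alpha$ on $\mathbb C^3$ with homogeneous cubic coefficients and $\alpha(Y_0)=0$, such that
$$d\eta[\zeta]+|\alpha(\zeta)|^2\ge2|\zeta|^2.\tag{2.4}$$
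Pull both back to $S^5$. Choose a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $R_0$ be a large integer. Write $\lambda=\lambda(y)$, $e=\chi(-y)$ and $\tau=\rho/(R_0\lambda)$, and set
$$A_y=(4\rho-y)\theta_0+e\sqrt\lambda\,\chi(\tau)\,\mathrm{Re}(v\alpha)+e^2\lambda\,\chi(\tau/3)\,\eta.$$
Since $\alpha$ has weight $4$, the form $v\alpha$ is invariant under $4\partial_\vartheta-Y_0$. So $A_y$ is a potential of weight $4$, with $A_y(Y_0)=4\rho-y$.

We compute the curvature on the complex hyperplane $\ker\theta_0$. The form $d\alpha$ is of type $(2,0)$, so $\mathrm{Re}(v\,d\alpha)$ vanishes on complex lines. For any smooth $\phi\colon\mathbb C\to\mathbb C$,
$$-\partial_1\mathrm{Re}(\phi\alpha)\wedge\partial_2\mathrm{Re}(\phi\alpha)=\mathrm{Jac}(\phi)\,\mathrm{Re}\,\alpha\wedge\mathrm{Im}\,\alpha,$$
and $(\mathrm{Re}\,\alpha\wedge\mathrm{Im}\,\alpha)[\zeta]=|\alpha(\zeta)|^2$. The map $\phi(v)=e\sqrt\lambda\,\chi(\tau)v$ has Jacobian $e^2\lambda(\tau\chi^2)'$, where the prime is $d/d\tau$. The last term of $A_y$ varies with $v$ only where the middle term vanishes, and then only through $\rho$. Therefore
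$$H(A_y)[\zeta]=(4\rho-y)|\zeta|^2+e^2\lambda\Big((\tau\chi^2)'\,|\alpha(\zeta)|^2+\chi(\tau/3)\,d\eta[\zeta]\Big).$$

If $\tau\le1$, this is at least $(2e^2\lambda-y)|\zeta|^2$ by (2.4). The coefficient is clearly positive for $y<0$. For $y\ge0$ we have $e=1$, and it is at least $\lambda$.

If $\tau\ge1$, then $4\rho-y\ge(4R_0-1)\lambda$. The other terms are bounded in absolute value by $C\lambda|\zeta|^2$, with $C$ independent of $R_0$ and $y$. So the curvature is tame everywhere once $R_0$ is large.

Finally, $A_y$ differs from $(4\rho-y)\theta_0$ only where $y>-2$ and $\tau<6$. There $4\rho-y<(24R_0+2)\lambda$, and we take $R=24R_0+2$. $\square$

Notice that $R$ is obtained on the round sphere, before the weights $a_i$ are chosen. This is what allowed us to impose (2.3).

## 3. The shape of the DH measure

Let $\mathcal G$ be the set of probability measures on $\mathfrak t^*$ that are weak limits of Gibbs measures of admissible $T$-spaces, at inverse temperatures tending to infinity. Weak convergence is metrizable, so $\mathcal G$ is closed.

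### 3.1 Restriction to a slice

Let $p\ge1$, and let $\hat T=T^{2p+q}$ act on $\hat M=N^p\times\mathbb C^q$, with moment map $\hat\Phi$. The density $\hat f$ is the product of $p$ copies of $f$ and the indicator function of $\mathbb R^q_{\ge0}$. Let $h$ be the rational affine function on $\hat{\mathfrak t}^*$ obtained by adding the $p$ copies of $x$ and the last $q$ coordinates.

**Proposition 3.1.** *Let $L\subset\hat{\mathfrak t}^*$ be a rational affine subspace on which $h$ is constant. Suppose that $\hat f$ is continuous at almost every point of $L$, and that $\int_L\hat f>0$. Let $\nu$ be the probability measure on $L$ with density proportional to $\hat f$. Then $\varphi_*\nu\in\mathcal G$ for every rational affine map $\varphi\colon L\to\mathfrak t^*$.*

*Proof.* Let $P=\hat\Phi(\hat M)$. By Theorem 2.1, $h\circ\hat\Phi$ is proper, $\hat f$ vanishes off $P$, and
$$1+|\mu|\le Ch(\mu),\qquad\hat f(\mu)\le Ch(\mu)^{3p}\qquad(\mu\in P).\tag{3.1}$$
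Let $h_0>0$ be the value of $h$ on $L$. Extend $\varphi$ to a rational affine map on $\hat{\mathfrak t}^*$. Adding $(h-h_0)\mu_0$, for a rational $\mu_0\in\mathfrak t^*$, does not change $\varphi$ on $L$. By taking $\langle\mu_0,\xi_0\rangle$ large we arrange that
$$E:=\langle\varphi,\xi_0\rangle\ge h-C\quad\text{on }P.\tag{3.2}$$
We now take three successive limits.

*Concentration on $L$.* Let $n$ be the codimension of $L$, and put $\ell_1=h/h_0$. By (3.1), adding a small rational affine function to $\ell_1$ keeps it positive on $P$. So we can choose rational affine functions $\ell_2,\dots,\ell_n$, positive on $P$, such that $L=\{\ell_1=\dots=\ell_n=1\}$. For a positive integer $j$ let $\nu_j$ be the probability measure with density proportional to
$$\hat f\,\prod_{i=1}^n\big(\ell_ie^{-\ell_i}\big)^j.$$
For a bounded continuous function $F$, let $I_F(l)$ be the integral of $F\hat f$ over the translate $\{\ell=l\}$ of $L$. By (3.1), $I_F$ has polynomial growth. By dominated convergence it is continuous at $l=(1,\dots,1)$. The probability measures proportional to $(le^{-l})^jdl$ on $(0,\infty)$ converge to the point mass at $1$, and each of their moments stays bounded. Hence
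$$\int F\,d\nu_j\longrightarrow\frac{I_F(1,\dots,1)}{I_1(1,\dots,1)}=\int F\,d\nu.$$
It thus suffices to show that $\varphi_*\nu_j\in\mathcal G$ for each fixed $j$.

*Polynomial weights.* Let $b$ be any sufficiently large integer. By (3.1) and (3.2), there is an integer $C_b$ for which $\ell_0=bE-j\sum\ell_i+C_b$ is non-negative on $P$. Put
$$W_d=(1+\ell_0/d)^d\prod_i\ell_i^{\,j}.$$
As the integer $d$ tends to infinity, $e^{-bE}W_d\hat f$ increases to a constant multiple of the density of $\nu_j$. So the normalized measures $\nu_{j,d}$ with these densities converge to $\nu_j$.

Apply Lemma 1.2 to $W_d$. We obtain a space $\tilde M$, with an action of $\tilde T=\hat T\times T'$ having finitely many fixed points, such that $\nu_{j,d}$ is the normalized push-forward by $\tilde\Phi$ of $e^{-bE\circ\tilde\Phi}|\beta|$.

*A generic action of $T$.* If the integer $D$ is divisible by the denominators of $\varphi$, the linear part of $D\varphi$ is dual to a homomorphism $\iota_D\colon T\to\hat T\subset\tilde T$. The isotropy weights at the fixed points of $\tilde T$ are non-zero and finite in number. Choose a homomorphism $\iota'\colon T\to\tilde T$ such that none of them vanishes on $\iota'_*\xi_0$. For large $D$, none vanishes on $(\iota_D)_*\xi_0+\iota'_*\xi_0$ either.

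Let $T$ act through the product $\iota_D\cdot\iota'$, and divide the symplectic form by $D$. A moment map is
$$\Phi_D=\varphi\circ\tilde\Phi+D^{-1}\Phi',$$
where $\Phi'$ is the moment map of $\iota'$ for the original form. By Lemma 1.2 and (3.1), $|\Phi'|\le C\,h\circ\tilde\Phi$. So for large $D$, (3.2) gives
$$\langle\Phi_D,\xi_0\rangle\ge\tfrac12\,h\circ\tilde\Phi-C.$$
This component is proper and bounded below, and by Lemma 1.3 the $T$-space is admissible. The function $e^{-bh/2}W_d\hat f$ is integrable. By dominated convergence the Gibbs measures at inverse temperature $b$ tend to $\varphi_*\nu_{j,d}$ as $D\to\infty$.

Thus $\varphi_*\nu_j$ is a limit of Gibbs measures at inverse temperature $b$. Since $b$ was arbitrarily large, it lies in $\mathcal G$. $\square$

### 3.2 The approximation theorem

**Theorem 3.2.** *Let $T$ be a torus and $\xi_0$ a non-zero vector in its integral lattice. Let $g$ be a continuous compactly supported probability density on $\mathfrak t^*$, and let $\epsilon>0$. Then there are a number $b>0$ and an effective Hamiltonian $T$-space, with finitely many fixed points and with $\Phi_{\xi_0}$ proper and bounded below, whose DH density $f_M$ is continuous and satisfies*
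$$\sup_{\mu\in\mathfrak t^*}\left|\frac{e^{-b\langle\mu,\xi_0\rangle}f_M(\mu)}{Z(ib\xi_0)}-g(\mu)\right|<\epsilon.$$

*Proof.* Identify $\mathfrak t^*$ with $\mathbb R^r$ using a basis $w_1,\dots,w_r$ of the weight lattice with all $\langle w_i,\xi_0\rangle>0$.

We first show that $\mathcal G$ contains every probability measure. Since $\mathcal G$ is closed, it is enough to treat a density proportional to $e^{G}$ on a cube $[-l,l]^r$, where $G$ is smooth and $l$ is an integer.

For $\tau\in\mathbb R$, let $\gamma(\tau)$ be the point of the $(t,u)$-plane with $t=\tau+l+1$ and $x=x_0$. If the integer $x_0$ is large, $\gamma([-l,l])$ lies in the open quadrant, and $(\log f\circ\gamma)''>0$ on $[-l,l]$ by (2.2). So for a large integer $p'$ the function
$$V(\tau)=p'\sum_{i=1}^r\log f(\gamma(\tau_i))-G(\tau)$$
is convex on the cube. It is a uniform limit of maxima of finitely many rational affine functions. After a uniformly small change of $G$, we may assume that $V$ is such a maximum.

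We now use the classical description of log-concave functions as limits of marginals of convex bodies. For a positive integer $n>\max V$, consider the rational polytope
$$\Delta=\Big\{(\tau,\sigma)\in[-l,l]^r\times\mathbb R^n:\ \sigma_i\ge0,\ \sum\sigma_i\le1-V(\tau)/n\Big\}.$$
Write $\Delta=\{e_1\ge0,\dots,e_q\ge0\}$, with non-zero rational affine functions $e_i$. After adding one redundant inequality we may assume that $\sum e_i$ is constant. Put $p=rp'$, and map $\mathbb R^{r+n}$ to $\hat{\mathfrak t}^*$ by
$$(\tau,\sigma)\longmapsto\big(\gamma(\tau_1),\dots,\gamma(\tau_1),\ \dots,\ \gamma(\tau_r),\dots,\gamma(\tau_r),\ e_1,\dots,e_q\big),$$
each $\gamma(\tau_i)$ being repeated $p'$ times. This map is injective, because $\Delta$ is bounded. Its image $L$ is a rational affine subspace on which $h$ is constant. The function $\hat f$ is continuous at the points of $L$ off $\partial\Delta$, and
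$$\hat f|_L=\mathbf 1_\Delta\prod_if(\gamma(\tau_i))^{p'}=\mathbf 1_\Delta\,e^{V+G}.$$
Apply Proposition 3.1 with $\varphi(\tau,\sigma)=\tau$. It shows that $\mathcal G$ contains the measure on the cube with density proportional to $e^{V+G}(1-V/n)^n$. As $n\to\infty$ this function tends uniformly to $e^G$, which proves the claim.

It remains to pass from weak to uniform convergence. Choose admissible spaces $M_j$ whose Gibbs measures, at inverse temperatures $b_j\to\infty$, converge weakly to $g\,d\mu$. Fix $\delta>0$. Let $T$ act on
$$E_j=\mathbb C^{n_1}\times\dots\times\mathbb C^{n_r},\qquad n_i=\big\lceil(\delta b_j\langle w_i,\xi_0\rangle)^2\big\rceil,$$
with weight $w_i$ on the $i$-th factor. The Gibbs measure of $E_j$ at $b_j$ is a product of gamma distributions, with shape parameters $n_i\to\infty$ and variances tending to $\delta^2$. Shift the moment map so that its mean is zero. By Stirling's formula the Gibbs densities of $E_j$ then converge uniformly to the centred Gaussian density $\Gamma_\delta$ with covariance $\delta^2I$.

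The product $M_j\times E_j$ is admissible and effective, and its Gibbs measure is the convolution of those of the factors. The translates of $\Gamma_\delta$ are uniformly bounded and uniformly Lipschitz, so weak convergence of measures is uniform when tested against them. Hence the Gibbs densities of $M_j\times E_j$, which are continuous for large $j$, converge uniformly to $g*\Gamma_\delta$. For small $\delta$ this function is within $\epsilon/2$ of $g$. $\square$

The proof gives no useful bound on the dimension of the space or on $b$.

## 4. An application: entropy and fixed point sums

On a compact set the entropy $\log f_M$ can be prescribed, up to an affine function and a small error.

**Corollary 4.1.** *Let $G$ be a continuous function on a compact set $B\subset\mathfrak t^*$, and let $\epsilon>0$. There are an effective admissible $T$-space and constants $b>0$ and $b'$ such that*
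$$\big|\log f_M(\mu)-G(\mu)-b\langle\mu,\xi_0\rangle-b'\big|<\epsilon\qquad(\mu\in B).$$
*In particular, there is a Hamiltonian circle action with finitely many fixed points, and with moment map proper and bounded below, whose DH measure is not log-concave.*

*Proof.* Apply Theorem 3.2 to a density $g$ proportional to $e^G$ on $B$. For the last statement take $B=[-1,1]$, $G(\mu)=\mu^2$ and $\epsilon<1/2$. $\square$

Similarly, the normalized sums (0.1) obey no closed condition other than positive definiteness.

**Corollary 4.2.** *A continuous function on $\mathfrak t$ is a locally uniform limit of functions*
$$\xi\mapsto Z(\xi+ib\xi_0)/Z(ib\xi_0),\qquad b>0,$$
*coming from admissible $T$-spaces, if and only if it is positive definite and takes the value $1$ at the origin.*

*Proof.* These ratios are the characteristic functions of the Gibbs measures, which are weakly dense among all probability measures. Apply Bochner's theorem and Lévy's continuity theorem. $\square$

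Some Kähler properties fail already in dimension eight. The submanifold $\{w=0\}$ of $N$ is an admissible circle space with moment map $t$ and three fixed points. The computation of Step 4 gives its density as $\kappa_1(kc+mt)^3+\kappa_2t^3$ for $t>0$. The cube root of this function is strictly convex, whereas the Brunn-Minkowski inequality of [O] would make it concave.

Its reduced space at the regular value $0$ is a compact symplectic orbifold that violates hard Lefschetz. Indeed, the form $\omega_0$ vanishes on the divisor $\Sigma=\{v=0\}=S/S^1$, so $[\omega]\smile[\Sigma]=0$. But $[\Sigma]\ne0$, because the normal bundle of $\Sigma$ has non-zero rational Euler class.

## A. Appendix: the Jouanolou foliation

A singular point of a holomorphic foliation on a surface is *hyperbolic* if the eigenvalues of a generating vector field are non-zero and have non-real ratio. A positive current of bidimension $(1,1)$ is *directed* by the foliation if its product with every local defining 1-form is zero. The following result is due to Brunella [B]; it is also contained in [DS, Theorem 1.2].

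**Theorem A.1.** *A holomorphic foliation of $\mathbb{CP}^2$ with only hyperbolic singularities and no invariant algebraic curve has no non-zero directed positive closed current.*

The Jouanolou foliation of degree two is generated by $z_2^2\partial_{z_1}+z_3^2\partial_{z_2}+z_1^2\partial_{z_3}$. It is defined by the form
$$\alpha_0=(z_3^3-z_1^2z_2)\,dz_1+(z_1^3-z_2^2z_3)\,dz_2+(z_2^3-z_3^2z_1)\,dz_3,$$
which annihilates the Euler vector field, and hence $Y_0$. Jouanolou [J] proved that this foliation has no invariant algebraic curve.

It has no singular point on $z_3=0$. In the chart $z_3=1$ it is generated by $(z_2^2-z_1^3,\ 1-z_1^2z_2)$, whose zeros are given by $z_1^7=1$ and $z_2=z_1^{-2}$. At each of them the linear part has trace $-4z_1^2$ and determinant $7z_1^4$. The eigenvalues are $(-2\pm i\sqrt3)z_1^2$, so Theorem A.1 applies.

For $\zeta\in T\mathbb{CP}^2$, the number $|\alpha_0(\zeta)|$ is defined by lifting $\zeta$ to $S^5$. The argument below is Sullivan's duality between exact forms and closed currents [S].

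**Lemma A.2.** *There are a real 1-form $\eta$ on $\mathbb{CP}^2$ and a constant multiple $\alpha$ of $\alpha_0$ such that $d\eta[\zeta]+|\alpha(\zeta)|^2\ge2|\zeta|^2$ for all $\zeta\in T\mathbb{CP}^2$.*

*Proof.* Let $\mathcal K$ be the compact set of unit vectors $\zeta$ with $\alpha_0(\zeta)=0$. It includes all unit vectors at the singular points. The functions $\zeta\mapsto d\eta[\zeta]$ form a linear subspace of $C(\mathcal K)$.

Suppose that none of them is strictly positive. By the Hahn-Banach theorem, some probability measure $\nu$ on $\mathcal K$ annihilates them all. Then
$$\Theta(\phi)=\int_{\mathcal K}\phi(\zeta,J\zeta)\,d\nu(\zeta)$$
defines a non-zero positive closed current of bidimension $(1,1)$. It is directed, since $\alpha_0$ vanishes on both $\zeta$ and $J\zeta$. This contradicts Theorem A.1.

So $d\eta[\zeta]>0$ on $\mathcal K$ for some $\eta$. By compactness, $d\eta[\zeta]+C|\alpha_0(\zeta)|^2$ is positive on all unit vectors when $C$ is large. Multiplying by a constant gives the inequality. $\square$
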